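\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bW}{\mathbf{W}}

\title[A short proof of $\psi$-mixing for matrix equilibrium states]{A short proof that totally ergodic generalised matrix equilibrium states are $\psi$-mixing and Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morris proved that every totally ergodic generalised matrix equilibrium state is $\psi$-mixing and has a Bernoulli natural extension. We give a short proof of the full theorem. Over the complex numbers, and after passing to a power of the shift, two short lemmas of linear algebra produce connecting words of one fixed length. The proof uses no proximality, no separation of Lyapunov exponents, no subadditive ergodic theorem and no earlier result on matrix equilibrium states.
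\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be a finite alphabet and $\sigma$ the shift on $\cA^{\mathbb N}$. Words are finite and nonempty, $[w]$ is the cylinder of the word $w$, and measures are Borel probability measures. A \emph{potential} is a positive function $\Phi$ on words such that $\Phi(uv)\le\Phi(u)\Phi(v)$. For an invariant measure $\mu$ put
\begin{gather*}
P(\Phi)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\Phi(w),\\
h(\mu)=\lim_{n\to\infty}-\frac1n\sum_{|w|=n}\mu[w]\log\mu[w],\qquad
\Lambda(\Phi,\mu)=\lim_{n\to\infty}\frac1n\sum_{|w|=n}\mu[w]\log\Phi(w).
\end{gather*}
By subadditivity, each limit is also the infimum over $n$. Jensen's inequality gives $h(\mu)+\Lambda(\Phi,\mu)\le P(\Phi)$, and $\mu$ is an \emph{equilibrium state} of $\Phi$ if equality holds. The measure $\mu$ is \emph{totally ergodic} if it is ergodic for every $\sigma^p$, $p\ge1$. We call it \emph{$\psi$-mixing} if it is positive on all cylinders and
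\[
\lim_{n\to\infty}\sup_{u,v}|r_n(u,v)-1|=0,\qquad\text{where}\quad
r_n(u,v)=\frac{\mu([u]\cap\sigma^{-|u|-n}[v])}{\mu[u]\,\mu[v]}.
\]

Now let $\cA=\{1,\dots,N\}$ with $N\ge2$. For $j=1,\dots,k$ let $V_j$ be a nonzero finite-dimensional real or complex normed space, let $A^{(j)}_1,\dots,A^{(j)}_N\in\GL(V_j)$, and let $\beta_j>0$. For $w=i_1\cdots i_n$ write $A^{(j)}_w=A^{(j)}_{i_1}\cdots A^{(j)}_{i_n}$. A \emph{generalised matrix equilibrium state} is an equilibrium state of a potential
\begin{equation}\label{eq:Phi}
\Phi(w)=\prod_{j=1}^k\bigl\|A^{(j)}_w\bigr\|^{\beta_j}.
\end{equation}

\begin{theorem}[{Morris \cite[Theorem 1]{Mo21}}]\label{th:main}
Every totally ergodic generalised matrix equilibrium state is $\psi$-mixing, and its natural extension is measurably isomorphic to a Bernoulli measure on $\cA^{\mathbb Z}$.
\end{theorem}

\subsection*{Previous work}
Bochi and Morris \cite{BM} showed that \eqref{eq:Phi} has finitely many ergodic equilibrium states, each satisfying a Gibbs inequality. For $k=1$, Morris \cite{Mo18} showed that total ergodicity implies mixing, and Piraino \cite{Pi} gave sufficient conditions for the Bernoulli property. Mohammadpour and Park \cite{MP} later obtained connecting words of a fixed length without proximality, for $k=1$ and under irreducibility assumptions on powers and exterior powers. Their application to mixing invokes Theorem~\ref{th:main}. Related work on mixing and Bernoulli properties of equilibrium states includes \cite{Au,CP,MV}.

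The only proof of the whole of Theorem~\ref{th:main} that I know is the one in \cite{Mo21}. It starts from the results of \cite{BM}, which connect any two words by a word of \emph{bounded} length with a bounded loss in a suitable potential. The difficulty is to make this length \emph{fixed}. That takes three stages \cite[\S\S4--6]{Mo21}. Exterior powers first make the top Lyapunov exponents simple. An ergodic theorem for the spectral radius then yields proximal words, and a measurable equivariant family of subspaces is built to turn total ergodicity into a primitivity property. Finally, powers of proximal words are used to equalise lengths.

\subsection*{What is new}
We replace these three stages, and the appeal to \cite{BM}, by one statement in which no measure appears. Call a potential $\Psi$ over an alphabet $\cB$ \emph{connectable} if there is $\delta>0$ such that
\begin{equation}\label{eq:conn}
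\sum_{b\in\cB}\Psi(ubv)\ge\delta\,\Psi(u)\Psi(v)\qquad\text{for all words }u,v.
\end{equation}
We identify words over $\cA^p$ with words over $\cA$ whose length is divisible by $p$.

\begin{theorem}\label{th:dec}
Suppose that each $V_j$ is complex and is a direct sum of irreducible invariant subspaces for $A^{(j)}_1,\dots,A^{(j)}_N$. Then there are $p\ge1$, $C\ge1$ and connectable potentials $\Psi_1,\dots,\Psi_m$ over $\cB=\cA^p$ such that
\[
C^{-1}\Phi(w)\le\max_{1\le s\le m}\Psi_s(w)\le\Phi(w)\qquad\text{for all words $w$ over $\cB$.}
\]
\end{theorem}

The idea is to find the connecting word first in the free group, where inverse letters are allowed, and to prescribe its exponent sum. Lemma~\ref{le:orbit} makes this possible. Lemma~\ref{le:span} then removes the inverse letters. Total ergodicity is used only at the very end, to say that $\mu$ is ergodic for $\sigma^p$.

Several ideas are borrowed. Potentials built from finite families of subspaces, and the use of a Zariski identity component to meet several conditions at once, come from \cite{BM}. The dimension count in Lemma~\ref{le:span} has precedents in \cite{SPWC,MP}, and Lemma~\ref{le:orbit} is an argument in the style of Clifford \cite{Cl}. The route from a fixed connecting length to the Bernoulli property is that of \cite{Wa,Pi,Mo21}. The two lemmas of Section~\ref{se:gibbs} are known, and we include short proofs for completeness.

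Apart from basic algebra and ergodic theory (the Jordan--H\"older and Birkhoff theorems), we quote only the following two results.
\begin{itemize}
\item[(A)] The Zariski closure $H$ of a subgroup of $\GL_d(\mathbb C)$ is a group. Its identity component $H^0$ is an open subgroup of finite index and is an irreducible variety \cite[\S\S1--2]{Bo}.
\item[(B)] Weak Bernoulli measures of equal entropy have isomorphic natural extensions \cite{FO}. Here an invariant measure $\mu$ is \emph{weak Bernoulli} if
\[
\lim_{n\to\infty}\sup_{l\ge1}\sum_{|u|=|v|=l}\bigl|\mu([u]\cap\sigma^{-l-n}[v])-\mu[u]\mu[v]\bigr|=0.
\]
\end{itemize}

\section{Two lemmas of linear algebra}

Let $F$ be the free group on $\cA$. A word over $\cA$ is an element of $F$ with no inverse letters. Let $\deg\colon F\to\mathbb Z$ be the homomorphism sending every letter to $1$, and let $F_0$ be its kernel. Fix a letter $g\in\cA$, so that $F=F_0\langle g\rangle$. All representations are finite-dimensional.

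\begin{lemma}\label{le:span}
Let $T$ be a representation of $F$. For all sufficiently large $p$, every $T_\gamma$ with $\gamma\in F$ and $\deg\gamma=p$ lies in the linear span $S_p$ of $\{T_w:w\in\cA^p\}$.
\end{lemma}

\begin{proof}
For every letter $i$, the spaces $T_iS_p$ and $S_pT_i$ lie in $S_{p+1}$ and have the same dimension as $S_p$. So $\dim S_p$ is nondecreasing and bounded, hence eventually constant. From then on
\[
T_iS_p=S_{p+1}=S_pT_g,\qquad\text{and therefore}\qquad T_i^{-1}S_p=S_pT_g^{-1}.
\]
By induction, $T_\eta S_p=S_pT_g^{\deg\eta}$ for all $\eta\in F$. If $\deg\gamma=p$, take $\eta=\gamma g^{-p}$ to get $T_\gamma=T_\eta T_g^p\in T_\eta S_p=S_p$.
\end{proof}

\begin{lemma}\label{le:orbit}
Let $K$ be a subgroup of finite index in $F_0$ which is normal in $F$. Every irreducible complex representation $V$ of $F$ is spanned by a finite $F$-invariant family of irreducible $K$-submodules.
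\end{lemma}

\begin{proof}
Since $K$ is normal, $F$ permutes the irreducible $K$-submodules of $V$. For the same reason, if $f$ is a $K$-linear map between $K$-submodules, then so is $\gamma f\gamma^{-1}$ for every $\gamma\in F$.

Let $U$ be an irreducible $K$-submodule. By the Jordan--H\"older theorem, the $K$-modules $g^nU$ fall into finitely many isomorphism classes. Two of them are therefore isomorphic, and conjugating by a power of $g$ gives a $K$-isomorphism $\theta\colon U\to g^qU$ with $q\ge1$. The map
\[
f\longmapsto g^qfg^{-q}\theta
\]
is an injective linear endomorphism of the nonzero complex vector space $\Hom_K(U,V)$. So it has an eigenvector $f$, with nonzero eigenvalue. Then $W=f(U)$ is an irreducible $K$-submodule, and taking images in the eigenvector equation gives $g^qW=W$.

The $F$-orbit of $W$ is thus the union of the $F_0$-orbits of $W,gW,\dots,g^{q-1}W$. These are finite, because $K$ preserves each $g^iW$. The span of the $F$-orbit is nonzero and $F$-invariant, so it is $V$.
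\end{proof}

This is where complex scalars are needed. If every letter acts on $\mathbb R^2$ by the same irrational rotation, then $K$ acts trivially, and no real line has a finite orbit.

\section{Proof of Theorem \ref{th:dec}}

The group $F$ acts on $V_j$, the letter $i$ acting by $A_i^{(j)}$. We write $\gamma y$ for this action, and $\rho$ for the representation on $\bigoplus_jV_j$.

\subsection*{The subgroup $K$}
Let $H$ be the Zariski closure of $\rho(F_0)$ and put $K=F_0\cap\rho^{-1}(H^0)$. By (A), $K$ has finite index in $F_0$. Conjugation by an element of $\rho(F)$ preserves $\rho(F_0)$, hence $H$ and $H^0$, so $K$ is normal in $F$. Since $H^0$ is open in $H$, the group $\rho(K)$ is Zariski dense in $H^0$. In an irreducible variety, finitely many nonempty open sets have nonempty open intersection. Hence, for $\ell_j\in V_j^*$ and $y_j\in V_j$:
\begin{itemize}
\item[$(*)$] if none of the $k$ functions $\kappa\mapsto\ell_j(\kappa y_j)$ vanishes identically on $K$, then there is $\kappa\in K$ at which all of them are nonzero.
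\end{itemize}

\subsection*{The potentials}
Lemma~\ref{le:orbit}, applied to each irreducible summand of $V_j$, gives a finite $F$-invariant family $\Omega_j$ of irreducible $K$-submodules spanning $V_j$. The group $F$ permutes the finite set $\Omega=\prod_j\Omega_j$, whose elements we write as $\bW=(W_1,\dots,W_k)$. Let $T$ be the representation of $F$ on
\[
\mathbb C^\Omega\otimes V_1\otimes\dots\otimes V_k,
\]
where the first factor is the permutation representation. Choose $p$ such that $g^p$ acts trivially on $\Omega$ and the conclusion of Lemma~\ref{le:span} holds for $T$. Put $\cB=\cA^p$.

For each $F_0$-orbit $O\subset\Omega$ and each word $w$ over $\cB$, define
\[
\Psi_O(w)=\max_{\bW\in O}\prod_j\bigl\|A_w^{(j)}|_{W_j}\bigr\|^{\beta_j}.
\]
Words over $\cB$ lie in $F_0\langle g^p\rangle$, so they preserve $O$. It follows that $\Psi_O(uv)\le\Psi_O(u)\Psi_O(v)$. Since $\Omega_j$ spans $V_j$, the function $B\mapsto\max_{W\in\Omega_j}\|B|_W\|$ is a norm on $\End(V_j)$. Equivalence of norms gives $C^{-1}\Phi\le\max_O\Psi_O\le\Phi$. It remains to show that each $\Psi_O$ is connectable.

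\subsection*{The connecting letter}
Let $\bW,\bW'\in O$, and for each $j$ take nonzero $\ell_j\in W_j^*$ and $y_j\in W_j'$. Extend $\ell_j$ linearly to $V_j$, and define
\[
\varphi(\gamma)=\mathbf 1_{\{\gamma\bW'=\bW\}}\prod_j\ell_j(\gamma y_j),\qquad\gamma\in F.
\]
This is a matrix coefficient of $T$, so it is a linear function of $T_\gamma$.

Choose $\gamma_0\in F_0$ with $\gamma_0\bW'=\bW$, and put $\gamma_1=\gamma_0g^p$. Then $\gamma_1\bW'=\bW$, so $\gamma_1y_j$ is a nonzero vector in the irreducible $K$-module $W_j$. Its $K$-orbit spans $W_j$, and so is not annihilated by $\ell_j$. Since $K$ fixes $\bW$, property $(*)$ gives $\kappa\in K$ with $\varphi(\kappa\gamma_1)\ne0$. But $\deg(\kappa\gamma_1)=p$. By Lemma~\ref{le:span}, therefore, $\varphi(b)\ne0$ for some $b\in\cB$.

Thus the left side of the next inequality is positive whenever all $\ell_j$ and $y_j$ are nonzero. By homogeneity, compactness of unit spheres and finiteness of $O$, there is $\delta>0$ such that
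\begin{equation}\label{eq:compact}
\sum_{b\in\cB:\ b\bW'=\bW}\ \prod_j|\ell_j(by_j)|^{\beta_j}\ \ge\ \delta\prod_j\bigl(\|\ell_j\|\,\|y_j\|\bigr)^{\beta_j}
\end{equation}
for all $\bW,\bW'\in O$, $\ell_j\in W_j^*$ and $y_j\in W_j'$.

Now let $u,v$ be words over $\cB$. Let $\bW,\bW''\in O$ attain the maxima defining $\Psi_O(u)$ and $\Psi_O(v)$ respectively, and put $\bW'=v\bW''\in O$. Choose $\lambda_j\in V_j^*$ and $z_j\in W_j''$ of norm one such that $\ell_j=\lambda_j\circ A_u^{(j)}|_{W_j}$ and $y_j=vz_j$ satisfy
\[
\|\ell_j\|=\bigl\|A_u^{(j)}|_{W_j}\bigr\|,\qquad\|y_j\|=\bigl\|A_v^{(j)}|_{W_j''}\bigr\|.
\]
The right side of \eqref{eq:compact} is then $\delta\Psi_O(u)\Psi_O(v)$. For each $b$ in the sum on the left,
\[
\Psi_O(ubv)\ge\prod_j|\lambda_j(ubvz_j)|^{\beta_j}=\prod_j|\ell_j(by_j)|^{\beta_j}.
\]
Summing over these $b$ proves \eqref{eq:conn} for $\Psi_O$. \qed

\section{The measure of a connectable potential}\label{se:gibbs}

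In this section $\cB$ is any finite alphabet and $\sigma$ is the shift on $\cB^{\mathbb N}$. The notation $\asymp$ means that the ratio of the two sides lies between positive constants independent of the words involved. The first lemma is an easy case of a theorem of Feng \cite[Theorem 5.5]{Fe}.

\begin{lemma}\label{le:gibbs}
If $\Psi$ is a connectable potential, there is an invariant measure $\nu$ such that
\[
\nu[w]\asymp e^{-|w|P(\Psi)}\Psi(w)\qquad\text{and}\qquad\sum_{b\in\cB}\nu[ubv]\asymp\nu[u]\,\nu[v].
\]
\end{lemma}

\begin{proof}
After multiplying $\Psi(w)$ by $e^{-|w|P(\Psi)}$ and changing $\delta$, we may assume that $P(\Psi)=0$. Put $Z_n=\sum_{|w|=n}\Psi(w)$. Then $Z_n\ge1$, since the pressure is an infimum. Iterating \eqref{eq:conn} gives $Z_{l(n+1)-1}\ge\delta^{l-1}Z_n^l$, and letting $l\to\infty$ shows that $Z_n\le\delta^{-1}$.

Take a measure $\nu_n$ with $\nu_n[w]=\Psi(w)/Z_n$ for $|w|=n$. For any word $w$ and $2\le t\le n-|w|-2$,
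\[
\delta^3\Psi(w)\ \le\ \nu_n(\sigma^{-t}[w])=\frac1{Z_n}\sum_{|u|=t,\ |v|=n-t-|w|}\Psi(uwv)\ \le\ \delta^{-2}\Psi(w).
\]
The upper bound comes from submultiplicativity. The lower bound comes from applying \eqref{eq:conn} to the last letter of $u$ and the first letter of $v$. Any weak-$*$ limit point $\nu$ of $\frac1n\sum_{t=0}^{n-1}\sigma^t_*\nu_n$ is invariant and satisfies $\nu[w]\asymp\Psi(w)$. The second assertion follows because $\sum_b\Psi(ubv)\asymp\Psi(u)\Psi(v)$.
\end{proof}

The second lemma is due to Bradley; see \cite{Br83} and \cite[Theorem 4.1]{Br05}. We prove it by nesting one pair of cylinders in the gap between another pair and averaging over its position.

\begin{lemma}\label{le:bradley}
Let $\nu$ be invariant and positive on cylinders, with $\sum_{b\in\cB}\nu[ubv]\asymp\nu[u]\nu[v]$. Then $\nu$ is ergodic and $\psi$-mixing.
\end{lemma}

\begin{proof}
Define $r_n$ using $\nu$, and put $c_-=\inf r_1>0$ and $c_+=\sup r_1<\infty$. Summing over cylinders and approximating gives
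\begin{equation}\label{eq:two}
c_-\,\nu(E)\nu(G)\le\nu(E\cap G)\le c_+\,\nu(E)\nu(G)
\end{equation}
whenever, for some $l$, the set $E$ depends only on the coordinates $\le l$ and $G$ only on the coordinates $\ge l+2$. If $G=\sigma^{-1}G$, then \eqref{eq:two} holds for every cylinder $E$, hence for every Borel set $E$. Taking $E$ to be the complement of $G$ shows that $\nu$ is ergodic. The measure $\nu\times\nu$ satisfies the same hypotheses over the alphabet $\cB\times\cB$, so it too is ergodic.

By \eqref{eq:two}, every $r_n$ with $n\ge1$ takes values in $[c_-,c_+]$. So it suffices to show that if $r_n(u_n,v_n)\to r$ along some sequence $n\to\infty$, then $r=1$. Put $E_n=[u_n]$ and $G_n=\sigma^{-|u_n|-n}[v_n]$. Let $t$ range over the $n$ integers with $|u_n|\le t<|u_n|+n$. We claim that, in the weak-$*$ topology,
\begin{equation}\label{eq:avg}
\frac1n\sum_t\sigma^t_*\nu(\,\cdot\mid E_n\cap G_n)\to\nu,\qquad
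\frac1n\sum_t\sigma^t_*\nu(\,\cdot\mid E_n)\times\sigma^t_*\nu(\,\cdot\mid G_n)\to\nu\times\nu.
\end{equation}
Indeed, fix a word $w$. For all but at most $|w|+1$ values of $t$, \eqref{eq:two} shows that the conditional probability of $\sigma^{-t}[w]$ is at most $c_+\nu[w]$ given $E_n$ or given $G_n$, and at most $(c_+^2/c_-)\nu[w]$ given $E_n\cap G_n$. So the limit points of the two averages are invariant measures bounded by constant multiples of $\nu$ and $\nu\times\nu$ respectively. Ergodicity gives \eqref{eq:avg}.

Now fix words $u,v$, and put $X_t=\sigma^{-t}[u]$ and $Y_t=\sigma^{-t-|u|-1}[v]$. For all but a bounded number of $t$, we may apply \eqref{eq:two} to $E_n\cap X_t$ and $Y_t\cap G_n$. Dividing by $\nu(E_n)\nu(G_n)$ gives
\begin{align*}
c_-\,\nu(X_t\mid E_n)\,\nu(Y_t\mid G_n)&\le r_n(u_n,v_n)\,\nu(X_t\cap Y_t\mid E_n\cap G_n)\\
&\le c_+\,\nu(X_t\mid E_n)\,\nu(Y_t\mid G_n).
\end{align*}
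Average over $t$, let $n\to\infty$ using \eqref{eq:avg}, and divide by $\nu[u]\nu[v]$. The result is
\[
c_-\le r\cdot r_1(u,v)\le c_+.
\]
Taking the infimum and the supremum over $u,v$ gives $c_-\le rc_-$ and $rc_+\le c_+$. Hence $r=1$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Let $\mu$ be a totally ergodic equilibrium state of the potential \eqref{eq:Phi}.

\subsection*{Step 1: reduction to the setting of Theorem \ref{th:dec}}
Changing the norms does not change $P$ or $\Lambda$, and a real matrix has the same Euclidean operator norm on $\mathbb R^d$ as on $\mathbb C^d$. So we may take each $V_j$ to be a complex inner product space.

We next discard off-diagonal blocks, as is standard (compare \cite{BM}). In an orthonormal basis adapted to a composition series of $V_j$, the matrices $A^{(j)}_i$ are block upper triangular, and the diagonal blocks form irreducible tuples. For $\varepsilon\ge0$, multiply each block in position $(a,a')$ with $a<a'$ by $\varepsilon^{a'-a}$. Do this for all $i$ and $j$, and call the resulting potential $\Phi_\varepsilon$. For $\varepsilon>0$ this operation conjugates each tuple by a fixed matrix, so for every $n$
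\[
\Lambda(\Phi,\mu)=\Lambda(\Phi_\varepsilon,\mu)\le\frac1n\sum_{|w|=n}\mu[w]\log\Phi_\varepsilon(w).
\]
Letting $\varepsilon\to0$ and then $n\to\infty$ gives $\Lambda(\Phi,\mu)\le\Lambda(\Phi_0,\mu)$. Also $\Phi_0\le\Phi$, so
\[
P(\Phi_0)\le P(\Phi)=h(\mu)+\Lambda(\Phi,\mu)\le h(\mu)+\Lambda(\Phi_0,\mu).
\]
Thus $\mu$ is an equilibrium state of $\Phi_0$. Replace $\Phi$ by $\Phi_0$, to which Theorem~\ref{th:dec} applies.

\subsection*{Step 2: identifying $\mu$}
Take $p$ and $\Psi_1,\dots,\Psi_m$ from Theorem~\ref{th:dec}, put $\cB=\cA^p$, and identify the shift on $\cB^{\mathbb N}$ with $\sigma^p$ on $\cA^{\mathbb N}$. Lemma~\ref{le:gibbs} gives $\sigma^p$-invariant measures $\nu_1,\dots,\nu_m$. By Lemma~\ref{le:bradley}, they are ergodic and $\psi$-mixing over $\cB$. Let $\nu$ be their average. Since $\Psi_s\le\Phi$, the pressure of $\Psi_s$ over $\cB$ is at most $pP(\Phi)$. Theorem~\ref{th:dec} and Lemma~\ref{le:gibbs} therefore give a constant $M$ such that
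\[
e^{-nP(\Phi)}\Phi(w)\le M\nu[w]\qquad\text{whenever $w\in\cA^n$ and $p$ divides $n$.}
\]

We now use the usual entropy argument for uniqueness of equilibrium states. Because $h(\mu)$ and $\Lambda(\Phi,\mu)$ are infima with sum $P(\Phi)$, for these $n$ we have
\[
0\le\sum_{w\in\cA^n}\mu[w]\log\frac{e^{-nP(\Phi)}\Phi(w)}{\mu[w]}
\le\log M+\sum_{w\in\cA^n}\mu[w]\log\frac{\nu[w]}{\mu[w]},
\]
where terms with $\mu[w]=0$ are omitted. Let $E$ be a nonempty union of cylinders of length $n$. Jensen's inequality, applied on $E$ and on its complement, bounds the last sum by $\log2+\mu(E)\log\nu(E)$. Hence
\[
\mu(E)\log\frac1{\nu(E)}\le\log(2M).
\]
Every Borel set can be approximated by such sets $E$ with respect to $\mu+\nu$, so $\mu\ll\nu$.

By Birkhoff's theorem, $\nu$-almost every point, and hence $\mu$-almost every point, is generic under $\sigma^p$ for one of the $\nu_s$. Since $\mu$ is ergodic for $\sigma^p$, $\mu$-almost every point is also generic under $\sigma^p$ for $\mu$. Therefore $\mu=\nu_s$ for some $s$.

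\subsection*{Step 3: returning to the original alphabet}
We now know that $\mu$ is positive on cylinders and $\psi$-mixing over $\cB$. Let $u,v$ be words over $\cA$ and let $n>2p$. Round the coordinate ranges of $[u]$ and of $\sigma^{-|u|-n}[v]$ outwards to whole blocks of length $p$. This writes both sets as disjoint unions of (shifted) $\cB$-cylinders, with at least $n/p-2$ whole blocks between the two ranges. Since $\mu(\sigma^{-|u|-n}[v])=\mu[v]$, the ratio $r_n(u,v)$ is a weighted average of the corresponding ratios over $\cB$, all with gap at least $n/p-2$. So $r_n(u,v)\to1$ uniformly in $u$ and $v$. That is, $\mu$ is $\psi$-mixing.

Finally, the sum in (B) is at most $\sup_{u,v}|r_n(u,v)-1|$, so $\mu$ is weak Bernoulli. Bernoulli measures over $\cA$ are weak Bernoulli and realise every entropy in $[0,\log N]$. By (B), the natural extension of $\mu$ is isomorphic to a Bernoulli measure on $\cA^{\mathbb Z}$. \qed

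\end{document}
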